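\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\providecommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Least supersolutions and principal eigenfunctions]{Least supersolutions and principal eigenfunctions for nonlocal extremal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Birindelli, Galise and Schiera on the existence of a H\"older continuous principal eigenfunction for the supremum of the one dimensional fractional Laplacians. It uses neither the comparison principle nor a solution operator for the Dirichlet problem. We also recover their comparison theorem and their sharp threshold for the maximum principle.
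\end{abstract}

\maketitle

\section{Introduction}

Let $s\in(0,1)$. The fractional derivative of order $2s$ along a unit vector $\xi\in\R^N$ is
\[ \I_\xi u(x)=C_s\int_0^{+\infty}\frac{\delta(u,x,\tau\xi)}{\tau^{1+2s}}\,d\tau,\qquad \delta(u,x,y)=u(x+y)+u(x-y)-2u(x), \]
where $C_s>0$ is a normalizing constant. Optimizing over the set $\mathcal V_k$ of orthonormal $k$-frames, $1\le k\le N$, gives the fractional truncated Laplacians of \cite{BGT} (see also \cite{DQR} for $k=1$):
\[ \I_k^+u(x)=\sup_{\{\xi_i\}\in\mathcal V_k}\sum_{i=1}^k\I_{\xi_i}u(x),\qquad \I_k^-u(x)=\inf_{\{\xi_i\}\in\mathcal V_k}\sum_{i=1}^k\I_{\xi_i}u(x). \]
Their principal eigenvalues $\mu_k^\pm$ in a bounded domain $\Omega$ are defined in the manner of \cite{BNV}: $\mu_k^\pm$ is the supremum of those $\mu$ for which some bounded function $v$ satisfies
\begin{equation}\label{adm}
v\in LSC(\Omega),\quad v\ge0\text{ in }\R^N,\quad v>0\ \text{ and }\ \I_k^\pm v+\mu v\le0\text{ in }\Omega.
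\end{equation}

The work of Birindelli, Galise and Schiera culminates in the following result \cite[Theorem 8.1]{BGS}. If $\Omega$ is uniformly convex and $s>\frac12$, then
\begin{equation}\label{eigen}
\begin{cases}
\I_1^+\psi+\mu_1^+\psi=0&\text{in }\Omega\\
\psi=0&\text{in }\R^N\setminus\Omega
\end{cases}
\end{equation}
has a solution $\psi\in C^{0,2s-1}(\overline\Omega)$ which is positive in $\Omega$. Our purpose is to give a simpler proof of it, see Theorem \ref{main}.

The proof in \cite{BGS} goes through the comparison principle, the strong minimum principle, the Dirichlet problem, the maximum principles for $\I_1^++\mu$ and $\I_1^-+\mu$, a H\"older estimate based on a truncated difference of two powers, and iteration schemes below $\mu_1^+$. Part of this theory is extended to other operators in \cite{S}. Barrios, Del Pezzo, Quaas and Rossi \cite{BDQR} obtain an eigenfunction in $C^2$ domains, with H\"older exponents smaller than $2s-1$, from a nonlinear Krein--Rutman theorem. They too need the comparison principle and the solvability of the Dirichlet problem.

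Here we work with a single object, the \emph{least} nonnegative supersolution $u$ of
\[ \I_1^+u+\mu u+1=0\quad\text{in }\Omega,\qquad 0\le\mu<\mu_1^+, \]
and make three observations. First, $u$ is below the boundary barriers by minimality, so no comparison principle is needed. Second, $u$ is itself a competitor in \eqref{adm}, which gives $\mu+1/\norm u_\infty\le\mu_1^+$. Third, since $u\ge0$, it lies above the ``cone''
\[ x\mapsto u(y)\left(1-\frac{|x-y|^{2s-1}}{d(y)^{2s-1}}\right)_+ \]
for every $y\in\Omega$, just as a nonnegative concave function lies above an ordinary cone. Together with the boundary bound, this is the H\"older estimate. The eigenfunction is then a limit of $u/\norm u_\infty$ as $\mu\uparrow\mu_1^+$.

Several ingredients are borrowed. Evaluation of the operator at contact points is an idea of \cite{CS}. For Ishii's version of Perron's method and the half-relaxed limits of Barles and Perthame, see \cite{CIL}. Normalizing solutions which blow up near the eigenvalue is a standard device, used for degenerate operators in \cite{BCPR,BGI,BGS}. The boundary barrier, the dilation of the domain and the Gaussian supersolution are those of \cite{BGS}, and regularity is obtained from radial barriers also in \cite{BGI,BGS,BDQR}. Everything we use is proved below.

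With little extra work we recover the other two central results of \cite{BGS}, for all $k$ and $s$: the comparison principle \cite[Theorem 4.1]{BGS}, and the fact that $\mu_k^\pm$ is the threshold for the maximum principle \cite[Theorem 6.8]{BGS}. For the former we only shorten the original doubling of variables. For the latter, the least supersolutions replace the five-step construction of \cite[Theorem 6.6]{BGS}.

\vspace{0.3cm}

\noindent The plan is the following.

Section \ref{sec:prelim} contains the pointwise form of the viscosity inequalities and two classical identities. Section \ref{sec:comp} treats comparison, and is not needed for Theorem \ref{main}.

The least supersolution is built in Section \ref{sec:perron} and related to the principal eigenvalue in Section \ref{sec:eig}.

The cone inequality is proved in Section \ref{sec:holder}, and \eqref{eigen} is solved in Section \ref{sec:exist}.

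\section*{Notations}
\renewcommand{\arraystretch}{1.3}
\noindent\begin{tabular}{cp{0.74\textwidth}}
$\I$, $\mu_\I$ & any one of the operators $\I_k^\pm$, and the corresponding $\mu_k^\pm$\\
$\operatorname{ext}$ & $\sup$ over $\mathcal V_k$ if $\I=\I_k^+$, $\inf$ over $\mathcal V_k$ if $\I=\I_k^-$\\
$\Omega$, $d(x)$ & a bounded domain, and the distance from $x\in\R^N$ to $\R^N\setminus\Omega$\\
$USC$, $LSC$ & upper, lower semicontinuous functions\\
$u^*$, $u_*$ & upper, lower semicontinuous envelope of $u$ in $\R^N$\\
${\limsup}^*u_n(x)$ & $=\sup\{\limsup_n u_n(x_n):x_n\to x\}$; ${\liminf}_*$ is defined symmetrically
\end{tabular}

\section{Preliminaries}\label{sec:prelim}

Sub and supersolutions are always bounded Borel functions on $\R^N$. We use the same notion of solution as \cite{BGS}.

\begin{definition}
Let $F\in C(\Omega\times\R)$. A function $u\in USC(\Omega)$ is a subsolution, written $\I u+F(x,u)\ge0$ in $\Omega$, if
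\begin{equation}\label{visc}
C_s\operatorname{ext}\sum_{i=1}^k\left(\int_0^\rho\frac{\delta(\varphi,x,\tau\xi_i)}{\tau^{1+2s}}\,d\tau+\int_\rho^{+\infty}\frac{\delta(u,x,\tau\xi_i)}{\tau^{1+2s}}\,d\tau\right)+F(x,u(x))\ge0
\end{equation}
whenever $x\in\Omega$, $\varphi\in C^2(B_\rho(x))$, and $x$ maximizes $u-\varphi$ in $B_\rho(x)$. Supersolutions $u\in LSC(\Omega)$ are defined with minima and the opposite inequality. A solution is both a subsolution and a supersolution.
\end{definition}

Call $x$ an \emph{upper (lower) contact point} of a bounded function $u$ if $u-\varphi$ has a local maximum (minimum) at $x$ for some $\varphi$ of class $C^2$ near $x$. At an upper contact point, the polynomial $P(y)=u(x)+\langle D\varphi(x),y-x\rangle+A|y-x|^2$ satisfies, for large $A$,
\begin{equation}\label{P}
P(x)=u(x),\qquad P(y)\ge u(y)+|y-x|^2\quad\text{for all }y\in\R^N.
\end{equation}
In particular $\delta(u,x,y)\le2A|y|^2$ for all $y$. Set
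\[ \J_\rho u(x)=C_s\operatorname{ext}\sum_{i=1}^k\int_\rho^{+\infty}\frac{\delta(u,x,\tau\xi_i)}{\tau^{1+2s}}\,d\tau,\qquad A'=\frac{kC_sA}{1-s}. \]
The bound on $\delta$ shows that $\J_\rho u(x)+A'\rho^{2-2s}$ is nondecreasing in $\rho$. Hence $\I u(x):=\lim_{\rho\to0}\J_\rho u(x)$ exists in $[-\infty,+\infty)$, and
\begin{equation}\label{trunc}
\I u(x)\le\J_\rho u(x)+A'\rho^{2-2s}\quad\text{for all }\rho>0.
\end{equation}
Likewise the limit exists in $(-\infty,+\infty]$ at lower contact points. It has its classical value if $u$ is $C^2$ near $x$.

Since $\delta(u,x,y)\le\delta(\varphi,x,y)$ for $|y|<\rho$, the left hand side of \eqref{visc} decreases when $\rho$ does, and its limit is $\I u(x)+F(x,u(x))$. Therefore \emph{$u\in USC(\Omega)$ is a subsolution if and only if $\I u(x)+F(x,u(x))\ge0$ at each of its upper contact points $x\in\Omega$}, and symmetrically for supersolutions. From now on we use only this formulation.

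\begin{remark}\label{ell}
If $w-v$ attains its maximum over $\R^N$ at $x$, then $\delta(w,x,\cdot)\le\delta(v,x,\cdot)$. If moreover $x$ is a lower contact point of $w$, it is one of $v$ as well, and $\I w(x)\le\I v(x)$.

Thus a function $w$ lying below a supersolution $v$ cannot violate the supersolution inequality at a point where $w=v$. In particular, the minimum of two supersolutions is a supersolution, and so is a supersolution lowered outside $\Omega$. The symmetric statements hold for subsolutions.
\end{remark}

The next two identities are classical. The first goes back to \cite{G}, and the second concerns the one dimensional fundamental solution, cf.\ \cite{BGT,BDQR}. We include proofs for completeness.

\begin{lemma}\label{explicit}
\begin{enumerate}
\item[(i)] There is $\gamma=\gamma(s)>0$ such that $\I_\xi(R^2-|x|^2)_+^s=-\gamma$ in $B_R(0)$, for all $R>0$ and $|\xi|=1$.
\item[(ii)] If $s>\frac12$, $x\ne0$ and $\xi=x/|x|$, then $\I_\xi|x|^{2s-1}=0$.
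\end{enumerate}
\end{lemma}

\begin{proof}
For either function $u$, the number $\I_\xi u(x)/C_s$ is the limit as $\rho\to0$ of
\begin{equation}\label{pv}
\int_{\R\setminus(-\rho',\rho)}\frac{u(x+\tau\xi)-u(x)}{|\tau|^{1+2s}}\,d\tau
\end{equation}
with $\rho'=\rho$. As the integrand is $O(|\tau|^{-2s})$, we may take any $\rho'=\rho+O(\rho^2)$ instead.

(i) Put $a=R^2-|x|^2$, $p=\langle x,\xi\rangle$ and $\lambda=(a-2p\tau-\tau^2)/\tau^2$, so that $u(x+\tau\xi)=|\tau|^{2s}\lambda_+^s$. Each value $\lambda\ge0$ is taken at exactly two points $-\rho'<0<\rho$, the roots of $(1+\lambda)\tau^2+2p\tau=a$. Both $\rho$ and $\rho'$ decrease to $0$ as $\lambda\to+\infty$, and
\[ \rho\rho'=\frac a{1+\lambda},\qquad\rho'-\rho=\frac{2p}{1+\lambda},\qquad\frac{d\rho}\rho+\frac{d\rho'}{\rho'}=-\frac{d\lambda}{1+\lambda}. \]
For the roots corresponding to $\lambda=L$, the integral \eqref{pv} therefore equals
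\[ \int_0^L\frac{\lambda^s}{1+\lambda}\,d\lambda-\frac{(1+L)^s}{2s}\left[(\rho'/\rho)^s+(\rho/\rho')^s\right]. \]
Since $\rho'/\rho=1+O(L^{-1/2})$, the bracket is $2+O(1/L)$. So the limit is the finite negative constant $-\frac1s-\int_0^{+\infty}\frac{(1+\lambda)^s-\lambda^s}{1+\lambda}\,d\lambda$.

(ii) By scaling let $|x|=1$. With $t=1+\tau$, $\rho=r-1$ and $\rho'=1-1/r$, \eqref{pv} is the integral of $(|t|^{2s-1}-1)|t-1|^{-1-2s}$ over $\R\setminus(1/r,r)$. The substitution $t\mapsto1/t$ changes it into its opposite, so it vanishes.
\end{proof}

\section{The comparison principle}\label{sec:comp}

Let $D=\operatorname{diam}\Omega$ and $\kappa=C_s\frac ksD^{-2s}$.

\begin{lemma}\label{doubling}
Let $F,G\in C(\Omega\times\R)$, and let $u\in USC(\overline\Omega)$, $v\in LSC(\overline\Omega)$ satisfy
\[ \I u+F(x,u)\ge0\ \text{ and }\ \I v+G(x,v)\le0\ \text{ in }\Omega,\qquad u\le0\le v\ \text{ in }\R^N\setminus\Omega. \]
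If $m=\sup_\Omega(u-v)>0$, there is $z\in\Omega$ such that
\[ u(z)-v(z)=m,\qquad\kappa m\le F(z,u(z))-G(z,v(z)). \]
\end{lemma}

\begin{proof}
By Remark \ref{ell} we may reset $u=v=0$ outside $\Omega$, which makes them semicontinuous in all of $\R^N$. Then $u(x)-v(y)-n|x-y|^2$ has a maximum point $(x_n,y_n)$ in $\R^N\times\R^N$, with value at least $m$. One of $x_n,y_n$ lies in $\Omega$ and $|x_n-y_n|\to0$, so along a subsequence $x_n,y_n\to z$. From $u(x_n)-v(y_n)\ge m\ge u(z)-v(z)$ and semicontinuity we get $u(x_n)\to u(z)$, $v(y_n)\to v(z)$ and $u(z)-v(z)=m$. Hence $z\in\Omega$, and $x_n,y_n\in\Omega$ for large $n$.

The function $w(h)=u(x_n+h)-v(y_n+h)$ is maximal at $0$, with $w(0)\ge m$, and vanishes for $|h|>D$. So $\delta(w,0,h)\le0$ for all $h$, and $\delta(w,0,h)\le-2m$ for $|h|>D$. This gives $\J_\rho u(x_n)\le\J_\rho v(y_n)-\kappa m$ for $\rho<D$. As $x_n$ is an upper contact point of $u$ and $y_n$ a lower one of $v$,
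\[ -F(x_n,u(x_n))\le\I u(x_n)\le\I v(y_n)-\kappa m\le-G(y_n,v(y_n))-\kappa m. \]
Now let $n\to\infty$.
\end{proof}

\begin{theorem}\label{comparison}
Let $c,f\in C(\Omega)$, with $c<\kappa$ in $\Omega$. Let $u\in USC(\overline\Omega)$ be a subsolution and $v\in LSC(\overline\Omega)$ a supersolution of $\I_k^\pm w+c(x)w=f(x)$ in $\Omega$, with $u\le0\le v$ in $\R^N\setminus\Omega$. Then $u\le v$ in $\Omega$.
\end{theorem}

\begin{proof}
Otherwise Lemma \ref{doubling} gives $\kappa m\le c(z)m$ with $m>0$.
\end{proof}

\section{Stability and the least supersolution}\label{sec:perron}

The following lemma covers all the remaining passages to the limit. Since $\I_k^\pm(-u)=-\I_k^\mp u$, it has a counterpart for ${\liminf}_*$, lower contact points and supersolutions.

\begin{lemma}\label{stab}
Let $u_n$ be uniformly bounded Borel functions, let $u\in USC(\R^N)$ be bounded with $u\ge{\limsup}^*u_n$, and let $x\in\Omega$ be an upper contact point of $u$, with $P$ as in \eqref{P}.
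\begin{enumerate}
\item[(i)] If $x_n$ maximizes $u_n-P$ in $\R^N$, $x_n\to x$ and $u_n(x_n)\to u(x)$, then $\limsup_n\I u_n(x_n)\le\I u(x)$.
\item[(ii)] If $u(x)={\limsup}^*u_n(x)$, and $u_n\in USC(\R^N)$ satisfy $\I u_n+\eta_nu_n+\varepsilon_n\ge0$ in $\Omega$ with constants $\eta_n\to\eta$, $\varepsilon_n\to\varepsilon$, then $\I u(x)+\eta u(x)+\varepsilon\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $\rho>0$. For unit vectors $\xi^n\to\xi$, Fatou's lemma gives
\[ \limsup_n\int_\rho^{+\infty}\frac{\delta(u_n,x_n,\tau\xi^n)}{\tau^{1+2s}}\,d\tau\le\int_\rho^{+\infty}\frac{\delta(u,x,\tau\xi)}{\tau^{1+2s}}\,d\tau. \]
Hence $\limsup_n\J_\rho u_n(x_n)\le\J_\rho u(x)$: for $\I_k^+$ use almost optimal frames and the compactness of $\mathcal V_k$, and for $\I_k^-$ use an arbitrary fixed frame. Since $\delta(u_n,x_n,y)\le2A|y|^2$, \eqref{trunc} yields $\limsup_n\I u_n(x_n)\le\J_\rho u(x)+A'\rho^{2-2s}$. Let $\rho\to0$.

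(ii) Along a subsequence there are $y_n\to x$ with $u_n(y_n)\to u(x)$. Let $x_n$ maximize $u_n-P$ in $\R^N$, so that $(u_n-P)(x_n)\ge(u_n-P)(y_n)\to0$. Then $(x_n)$ is bounded, and each of its cluster points $z$ satisfies $u(z)\ge P(z)$, that is, $z=x$. Thus $x_n\to x$ and $u_n(x_n)\to u(x)$. Write the inequality for $u_n$ at $x_n$ and apply (i).
\end{proof}

For $\mu\in\R$ let
\[ S_\mu=\{v\in LSC(\R^N)\text{ bounded}:\ v\ge0\text{ in }\R^N,\ \ \I v+\mu v+1\le0\text{ in }\Omega\}. \]
As in \cite{BGS}, the domain $\Omega$ is \emph{uniformly convex} if $\Omega=\bigcap_{y\in Y}B_R(y)$ for some $R>0$ and $Y\subset\R^N$. In that case we set $K=(2R)^s/(k\gamma)$.

\begin{proposition}\label{least}
Let $\Omega$ be uniformly convex, $\mu\ge0$ and $S_\mu\ne\emptyset$. Then $S_\mu$ has a least element $u$. Moreover
\begin{enumerate}
\item[(i)] $u>0$ in $\Omega$, and $u\le K(1+\mu\norm u_\infty)\,d^s$ in $\R^N$;
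\item[(ii)] $\I u^*+\mu u^*+1\ge0$ in $\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u$ be the pointwise infimum of $S_\mu$, and let $x\in\Omega$ be a lower contact point of $u_*$. Choose $v_n\in S_\mu$ and $y_n\to x$ with $v_n(y_n)\to u_*(x)$. Replacing $v_n$ by $\min\{v_n,v_1\}$, we may assume the $v_n$ uniformly bounded. Since $u_*\le{\liminf}_*v_n$ with equality at $x$, Lemma \ref{stab}(ii) gives $\I u_*(x)+\mu u_*(x)+1\le0$. So $u_*\in S_\mu$, and $u=u_*$ is the least element.

(i) A zero $x\in\Omega$ of $u$ would be a global minimum point, so that $0\le\I u(x)\le-1$. Hence $u>0$ in $\Omega$. For $y\in Y$ let
\[ b_y(x)=\frac{1+\mu\norm u_\infty}{k\gamma}\,(R^2-|x-y|^2)_+^s,\qquad w=\min\{u,b_y\}. \]
By Lemma \ref{explicit}(i), $\I b_y=-1-\mu\norm u_\infty\le-1-\mu w$ in $\Omega$. Remark \ref{ell}, used with $u$ where $w=u$ and with $b_y$ elsewhere, shows that $w\in S_\mu$. By minimality, $u\le b_y$. Given $x\in\R^N$, take $z\notin\Omega$ with $|x-z|=d(x)$, and $y\in Y$ with $|z-y|\ge R$. Then $(R^2-|x-y|^2)_+\le2R\,d(x)$, which proves the bound.

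(ii) Let $x\in\Omega$ be an upper contact point of $u^*$, and take $P$ as in \eqref{P} for $u^*$. Since $P(x)>0$ and $P(y)\ge|y-x|^2$, we have $\min P>0$. So for large $n$ the function
\[ w_n=\min\{u,P-1/n\} \]
is nonnegative, bounded and lower semicontinuous. It differs from $u$, since otherwise $u^*(x)\le P(x)-1/n$. By minimality $w_n\notin S_\mu$, so $w_n$ has a lower contact point $x_n\in\Omega$ at which
\begin{equation}\label{fail}
\I w_n(x_n)+\mu w_n(x_n)+1>0.
\end{equation}
By Remark \ref{ell}, $w_n(x_n)\neq u(x_n)$. Therefore
\[ P(x_n)-1/n=w_n(x_n)<u(x_n)\le P(x_n)-|x_n-x|^2. \]
Thus $x_n$ maximizes $w_n-P$, $x_n\to x$ and $w_n(x_n)\to u^*(x)$. As ${\limsup}^*w_n\le u^*$, Lemma \ref{stab}(i) and \eqref{fail} give $\I u^*(x)+\mu u^*(x)+1\ge0$.
\end{proof}

\section{Principal eigenvalues and the maximum principle}\label{sec:eig}

\begin{lemma}\label{mu}
\begin{enumerate}
\item[(i)] If $\I=\I_k^+$ or $\I=\I_N^-$, then $0<\mu_\I<+\infty$.
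\item[(ii)] If $k<N$, then $\mu_k^-=+\infty$.
\item[(iii)] If $\Omega$ is convex and $\mu<\mu_\I$, then $S_\mu\ne\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\Omega\subset B_r(0)$, then $(r^2-|x|^2)^s_+$ satisfies \eqref{adm} with $\mu=k\gamma r^{-2s}>0$.

For the upper bound, take $0\le\varphi\in C_c^\infty(\Omega)$ such that $B=\{\varphi>0\}$ is a ball. By dominated convergence $\I_\xi\varphi(x)$ is continuous in $(x,\xi)$. For $x\in\partial B$ it is nonnegative, and it is positive unless $\xi$ is tangent to $\partial B$. Some $k$-frame, and every $N$-frame, contains a nontangent vector. By compactness of $\mathcal V_k$, the function $\I\varphi$ is thus continuous, and positive on $\partial B$. Hence $\I\varphi\ge-\Lambda\varphi$ in $B$ for some $\Lambda$.

Let $v,\mu$ satisfy \eqref{adm}. After multiplying $v$ by $\max_{\overline B}\varphi/v$, we have $v\ge\varphi$ in $\R^N$, with equality at some $x\in B$. Then $-\Lambda\varphi(x)\le\I\varphi(x)\le\I v(x)\le-\mu\varphi(x)$, so $\mu\le\Lambda$.

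(ii) Let $v(x)=e^{-a|x|^2}$, with $a>0$ arbitrary. A frame orthogonal to $x$ gives
\[ \I_k^-v(x)\le-2kC_s\,a^s\,v(x)\int_0^{+\infty}\frac{1-e^{-\tau^2}}{\tau^{1+2s}}\,d\tau. \]

(iii) We may assume $0\in\Omega$. Let $v$ satisfy \eqref{adm} with some $\eta>\mu$ in place of $\mu$. By Remark \ref{ell} we may reset $v=0$ outside $\Omega$, so that $v\in LSC(\R^N)$. Choose $\theta\in(0,1)$ with $\theta^{2s}\eta>\mu$, and set $\tilde v(x)=v(\theta x)$. Since $\theta\overline\Omega$ is a compact subset of $\Omega$,
\[ \I\tilde v+\mu\tilde v\le-(\theta^{2s}\eta-\mu)\min_{\theta\overline\Omega}v<0\quad\text{in }\Omega. \]
Hence a multiple of $\tilde v$ belongs to $S_\mu$.
\end{proof}

The normalized least supersolutions are approximate eigenfunctions.

\begin{lemma}\label{approx}
Let $\Omega$ be uniformly convex and $\mu_\I<+\infty$. There are positive numbers $\eta_n\to\mu_\I$ and $\varepsilon_n\to0$, and functions $z_n\in LSC(\R^N)$, such that
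\begin{gather}
\I z_n+\eta_nz_n+\varepsilon_n\le0\quad\text{and}\quad\I z_n^*+\eta_nz_n^*+\varepsilon_n\ge0\quad\text{in }\Omega,\label{zeq}\\
\sup z_n=1,\qquad0\le z_n\le K\mu_\I\,d^s\quad\text{in }\R^N.\label{zbd}
\end{gather}
\end{lemma}

\begin{proof}
Take $\eta_n\in(0,\mu_\I)$ tending to $\mu_\I$. By Lemma \ref{mu}(iii) and Proposition \ref{least}, $S_{\eta_n}$ has a least element $u_n$. Put $\varepsilon_n=1/\norm{u_n}_\infty$ and $z_n=\varepsilon_nu_n$. Then \eqref{zeq} holds, and $z_n\le K(\eta_n+\varepsilon_n)d^s$. Since $0<z_n\le1$ in $\Omega$, the function $z_n$ satisfies \eqref{adm} with $\mu=\eta_n+\varepsilon_n$. Therefore $\eta_n+\varepsilon_n\le\mu_\I$, which gives both $\varepsilon_n\to0$ and \eqref{zbd}.
\end{proof}

The \emph{maximum principle} for $\I+\mu$ is the statement that every $u\in USC(\overline\Omega)$ with $\I u+\mu u\ge0$ in $\Omega$ and $u\le0$ outside $\Omega$ is nonpositive. The next theorem is not used later.

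\begin{theorem}\label{mp}
In a uniformly convex domain, the maximum principle for $\I_k^\pm+\mu$ holds exactly when $\mu<\mu_k^\pm$. The threshold is finite for $\I_k^+$ and $\I_N^-$, and infinite for $\I_k^-$ with $k<N$.
\end{theorem}

\begin{proof}
The last assertion is in Lemma \ref{mu}. Let $\mu<\mu_\I$ and $v\in S_\mu$, and suppose that $u$ violates the maximum principle. The function $m(t)=\sup_\Omega(u-tv)$ is continuous and nonincreasing, with $m(0)>0$. So $t=(|\mu|+1)m(t)$ for some $t>0$. Lemma \ref{doubling}, applied to $u$ and $tv$, gives the contradiction $0<\kappa m(t)\le\mu m(t)-t<0$.

Now let $\mu\ge\mu_\I$, and set $\psi={\limsup}^*z_n^*$ with $z_n$ from Lemma \ref{approx}. By \eqref{zbd} and the compactness of $\overline\Omega$, $\psi$ is nonnegative, vanishes outside $\Omega$ and has maximum $1$. By Lemma \ref{stab}(ii), $\I\psi+\mu\psi\ge\I\psi+\mu_\I\psi\ge0$ in $\Omega$. So the maximum principle fails.
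\end{proof}

\section{A H\"older estimate}\label{sec:holder}

\begin{proposition}\label{cone}
Let $s>\frac12$, and let $v\in LSC(\R^N)$ be nonnegative, with $\I_1^+v\le-\varepsilon$ in $\Omega$ for some $\varepsilon>0$. Then
\[ v(y)-v(x)\le\frac{v(y)}{d(y)^{2s-1}}\,|x-y|^{2s-1}\quad\text{for all }y\in\Omega,\ x\in\R^N. \]
\end{proposition}

\begin{proof}
Fix $y\in\Omega$ and let $q(x)=v(y)\big(1-(|x-y|/d(y))^{2s-1}\big)$. We show that $q_+\le v$. This holds at $y$ and outside $B_{d(y)}(y)$. If it fails somewhere, then $q_+-v$ attains its maximum over $\R^N$ at a point $x$ with $0<|x-y|<d(y)$. This point is in $\Omega$, and near it $q_+=q$ is smooth. With $\xi=(x-y)/|x-y|$, Remark \ref{ell} and Lemma \ref{explicit}(ii) give the contradiction
\[ -\varepsilon\ge\I_1^+v(x)\ge\I_\xi q_+(x)\ge\I_\xi q(x)=0.\qedhere \]
\end{proof}

\section{The principal eigenfunction}\label{sec:exist}

\begin{theorem}\label{main}
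If $\Omega$ is uniformly convex and $s>\frac12$, then \eqref{eigen} has a solution $\psi\in C^{0,2s-1}(\R^N)$ which is positive in $\Omega$.
\end{theorem}

\begin{proof}
By Lemma \ref{mu}(i) we can apply Lemma \ref{approx} with $\I=\I_1^+$. Since $\I_1^+z_n\le-\varepsilon_n$ and $d\le R$, Proposition \ref{cone} and \eqref{zbd} give
\[ z_n(y)-z_n(x)\le K\mu_1^+R^{1-s}\,|x-y|^{2s-1} \]
for $y\in\Omega$ and $x\in\R^N$. This also holds for $y\notin\Omega$, where $z_n(y)=0$. So the $z_n$ are uniformly H\"older continuous, and in particular $z_n^*=z_n$.

By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a nonnegative $\psi\in C^{0,2s-1}(\R^N)$, which vanishes outside $\Omega$ and has maximum $1$. By \eqref{zeq} and Lemma \ref{stab}(ii), in both its forms, $\psi$ solves \eqref{eigen}.

Finally, suppose $\psi(x)=0$ for some $x\in\Omega$. Then $x$ is a lower contact point. Taking $\xi$ directed from $x$ to a maximum point of $\psi$, we reach the contradiction
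\[ 0\ge\I_1^+\psi(x)\ge C_s\int_0^{+\infty}\frac{\psi(x+\tau\xi)}{\tau^{1+2s}}\,d\tau>0.\qedhere \]
\end{proof}

\end{document}
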